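\documentclass[onecolumn,nofootinbib,prd,10pt]{revtex4-1}

\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[4]

\newcommand{\uvec}[1]{\bm{\hat{#1}}}
\newcommand{\dvec}[1]{\dot{\bm{#1}}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{In-plane spin effects in Fourier domain waveforms for precessing binaries of arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier domain waveforms for precessing eccentric binaries are currently obtained by rotating the modes of a nonprecessing binary. This leaves out the amplitude corrections due to the spin components in the orbital plane, which start at first post-Newtonian order. We derive these amplitudes through second post-Newtonian order, with all spin-orbit, spin-spin and quadrupole-monopole terms, for arbitrary masses and spin directions and without expanding in the eccentricity. We also obtain their leading spin-orbit and spin-spin parts for every $(\ell,m)$ mode. The results are sums of Bessel functions that converge for all $e<1$, and they can be inserted directly in the shifted uniform asymptotics transformation. We show that any waveform with reflection-symmetric coprecessing modes has a sky-averaged unfaithfulness of order $y^4$, where $y$ is the post-Newtonian velocity parameter, and we find the smallest possible coefficient as a function of the eccentricity. With the new amplitudes, the unfaithfulness due to the in-plane spin terms still omitted is of order $y^{10}$.
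\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave (GW) observations~\cite{GW150914} can reveal how compact binaries are assembled. Although radiation reaction removes eccentricity~\cite{peters}, some of the binaries formed in dense stellar environments are expected to remain eccentric in the band of a detector~\cite{rodriguez}. The same binaries are expected to have randomly oriented spins. Their analysis calls for waveforms that describe eccentricity and precession together, preferably in the Fourier domain.

Klein \emph{et al.}~\cite{klein18} constructed such waveforms with the shifted uniform asymptotics (SUA) method~\cite{sua}. They used nonspinning amplitudes at second post-Newtonian (2PN) order, expanded for small eccentricity, and reached initial eccentricities of about $0.3$ in the late inspiral. Klein~\cite{klein21} accelerated the treatment of precession, and Arredondo \emph{et al.}~\cite{arredondo} and Morras \emph{et al.}~\cite{pyefpe} extended the Newtonian amplitudes to large eccentricities. Morras~\cite{morras} obtained 1PN amplitudes for arbitrary eccentricity, together with the leading tail and aligned-spin corrections. The 1PN amplitudes are used in pyEFPEHM~\cite{pyefpehm}, the most complete model of this family, whose radiation reaction was recently completed at 2PN order~\cite{rr}. The effective one-body model of Gamboa \emph{et al.}~\cite{gamboa} likewise rotates, or ``twists up,'' a coprecessing waveform. For nonprecessing binaries, higher order amplitudes have been studied by Tessmer and Sch\"afer~\cite{tessmer} and Liu and Cao~\cite{liu} without spins, and by Paul and Mishra~\cite{paul} and Henry and Khalil~\cite{henry} with aligned spins.

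The modes of a nonprecessing binary obey
\begin{equation}
h_{\ell,-m}=(-1)^\ell h_{\ell m}^* , \label{eq:sym}
\end{equation}
and this relation is imposed on the coprecessing modes in Refs.~\cite{klein18,arredondo,pyefpe,pyefpehm}. Spins lying in the orbital plane violate it at 1PN order. The strain of a precessing binary is known as a function of positions, velocities and spins through 2PN order from the work of Kidder~\cite{kidder95} and Buonanno \emph{et al.}~\cite{bfh}. For circular orbits, the corresponding modes were derived by Arun \emph{et al.}~\cite{arun} and Boyle \emph{et al.}~\cite{boyle}, and their asymmetric parts now improve the accuracy of waveform models~\cite{ghosh,estelles}. For eccentric orbits, time domain waveforms with leading spin-orbit effects were given in Refs.~\cite{majar,cornish,gopakumar}. We know of no harmonic decomposition of the in-plane spin terms for an eccentric orbit.

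In this work, we derive this decomposition through 2PN order, exactly in the eccentricity. This is the order to which the circular modes are given in Ref.~\cite{boyle}. We also find the leading terms of all higher multipoles. The calculation requires the motion out of the mean orbital plane and the oscillations of the spins within an orbit, both of which are discarded by orbit averaging. We express the result in the averaged variables of Ref.~\cite{klein18}, so that no additional differential equation has to be solved.

In Sec.~\ref{sec:WF}, we derive the amplitudes and the Fourier domain waveform. In Sec.~\ref{sec:comp}, we compare them with known results and with twisted-up waveforms. We conclude in Sec.~\ref{sec:conc}. We set $G=c=M=1$, with $M$ the total mass.

\section{Waveform}\label{sec:WF}

We use harmonic coordinates, the covariant spin supplementary condition and spins $\bm S_a$ of constant magnitude. The masses are $\mu_a$, with $\nu=\mu_1\mu_2$ and $\delta=\mu_1-\mu_2$. The reduced spins are $\bm s_a=\bm S_a/\mu_a$, and the quadrupole parameters $q_a$ equal one for black holes. We define
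\begin{subequations}
\begin{gather}
\bm S=\bm S_1+\bm S_2,\qquad \bm\Sigma=\bm s_2-\bm s_1,\qquad \bm D=\delta\,\bm S,\qquad \bm\xi=\bm S+\delta\,\bm\Sigma,\qquad \bm\sigma=2\bm S+\tfrac32\bm\xi,\\
Q^{ij}=(s_1^i+s_2^i)(s_1^j+s_2^j)+\sum_a(q_a-1)s_a^is_a^j .
\end{gather}
\end{subequations}
As in Ref.~\cite{klein18}, $e$ is the time eccentricity, $l$ the mean anomaly, $n=\dot l$ the mean motion, $k$ the periastron advance, $\lambda$ the mean orbital phase and $\delta\lambda=\lambda-l$. The PN parameter $y$ is defined by $\dot\lambda=(1+k)n=\eta^3y^3$, with $\eta=\sqrt{1-e^2}$. All expansions are in $y$ at fixed masses, spins and $e<1$.

Let $\uvec L$ be the direction of the orbit-averaged orbital angular momentum, $\uvec p$ the direction of the periastron line, and $\uvec q=\uvec L\times\uvec p$. We call this triad the mean frame. For any vector we write
\begin{equation}
A_\pm=\bm A\cdot(\uvec p\pm i\uvec q),\qquad A_z=\bm A\cdot\uvec L,
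\end{equation}
and similarly for each index of a tensor. We split the modes in the mean frame as
\begin{equation}
h_{\ell m}=h^\parallel_{\ell m}+h^\perp_{\ell m}.
\end{equation}
Here $h^\parallel_{\ell m}$ are the known modes of an aligned-spin binary with the same $y$, $e$, $l$ and $s_{az}$. Our task is to compute $h^\perp_{\ell m}$. We exclude the nonlinear memory throughout. Radiation reaction enters the amplitudes at 2.5PN order, so it only affects the slow evolution of their arguments.

\subsection{Orbital motion}

Let $\bm x=r\uvec n$ be the separation vector. The orbital angular momentum per unit reduced mass and the precession equations are~\cite{kidder95,kj,klein18}
\begin{subequations}
\begin{align}
\bm L&=\Gamma\,\bm x\times\dvec x+\frac1r\uvec n\times[\uvec n\times(2\bm S+\bm\xi)]-\frac12\dvec x\times(\dvec x\times\bm\xi),\label{eq:L}\\
\dvec L&=\frac{\bm\sigma\times\bm L-3\,\uvec n\times Q\uvec n}{r^3},\qquad
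\dvec s_a=\frac{\varpi_a}{r^3}\bm L\times\bm s_a+\ord{s^2},\label{eq:prec}
\end{align}
\end{subequations}
where $\Gamma=1+\ord{y^2}$ is a scalar, $\varpi_1=(\nu+3\mu_2)/2$ and $\varpi_2=(\nu+3\mu_1)/2$.

We denote by $u$ and $v$ the \emph{Keplerian} eccentric and true anomalies associated with $l$ and $e$, and we introduce
\begin{equation}
\tau=e^{-iv},\qquad \rho=1+e\cos v,\qquad w=v-l+e\sin v .
\end{equation}
At Newtonian order, $|\bm L|=1/y$ and
\begin{equation}
x_-=\frac{\tau}{y^2\rho},\qquad \dot x_-=-iy(\tau+e),\qquad \dot v=y^3\rho^2,\qquad \frac{dt}{r^3}=y^3\rho\,dv=y^3\,d(l+w).\label{eq:kepler}
\end{equation}
By Eq.~\eqref{eq:prec}, the instantaneous direction of $\bm L$ changes at the rate
\begin{equation}
\frac{d}{dv}\frac{L_+}{|\bm L|}=-iy^3\rho\,\sigma_++\frac{3i}{2}y^4\rho\left(Q_{z+}+\tau^{-2}Q_{z-}\right).
\end{equation}
We integrate this equation and the spin equations with the last relation in Eq.~\eqref{eq:kepler}. The terms linear in $l$ reproduce the orbit-averaged precession~\cite{racine,klein18}. The remaining, periodic terms are
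\begin{subequations}\label{eq:wobble}
\begin{align}
\delta\hat L_+&=-iy^3w\left(\sigma_+-\tfrac32yQ_{z+}\right)+\tfrac14y^4\left(3e\tau^{-1}+3\tau^{-2}+e\tau^{-3}\right)Q_{z-},\\
\delta s_{a+}&=i\varpi_ay^2w\,s_{a+}.
\end{align}
\end{subequations}
We have chosen the integration constants so that these terms have zero average over $v$. This defines the mean $\uvec L$ and the mean spins, which we use from now on. The angle $v+e\sin v$ is familiar from the spin-orbit solution of Ref.~\cite{kg} and from the theory of artificial satellites~\cite{kozai}.

The height $z=\bm x\cdot\uvec L$ above the mean plane now follows algebraically. Equation~\eqref{eq:L} gives $\bm x\cdot\bm L=-\frac12(\bm x\times\dvec x)\cdot(\dvec x\times\bm\xi)$, so that $z=-\frac12(\dvec x\times\bm\xi)_z-\bm x\cdot\delta\uvec L$. For any vector $\bm A$,
\begin{equation}
(\dvec x\times\bm A)_z=-y\re[(\tau+e)A_+],\qquad (\bm x\times\bm A)_z=r\im(\tau A_+),\label{eq:cross}
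\end{equation}
and therefore
\begin{equation}
\frac zr=y^3\re\left[\frac\rho2(\tau+e)\xi_++iw\tau\sigma_+\right]-\frac{y^4}{4}\re\left[(3e+3\tau+e\tau^2+6iw\tau)Q_{z+}\right]+\ord{y^5}.\label{eq:z}
\end{equation}

Projecting the orbit on the mean plane changes $r$ and the azimuth only at second order in the tilt, that is, at $\ord{y^6}$. We may thus take the planar motion from the quasi-Keplerian solution in Appendices A and B of Ref.~\cite{klein18}. We write $r=(1+\Delta_r)/(y^2\rho)$ and $n=\eta^3y^3(1+\Delta_n)$, and denote by $v+\Delta_\phi$ the azimuth measured from $\uvec p$. Only the 1PN terms and the terms containing in-plane spins will be needed. We linearize using $\partial v/\partial e|_u=\sin v/\eta^2$ and $e\cos u/(1-e\cos u)=\rho/\eta^2-1$, and note that the parameter $\gamma_1$ of Ref.~\cite{klein18} equals $Q_{zz}-Q_{+-}/2$. This gives
\begin{subequations}\label{eq:planar}
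\begin{align}
\Delta_r&=y^2\left[2+\left(1-\tfrac76\nu\right)\eta^2-\left(4-\tfrac32\nu\right)\rho\right]-\tfrac14y^4\left[(2-\rho)Q_{+-}+\rho\re(\tau^2Q_{++})\right],\\
\Delta_\phi&=y^2\left[3w+(1-\nu)e\sin v\right]-\tfrac14y^4(3w-e\sin v)Q_{+-}+\tfrac18y^4\im\left[(\tau^2+4e\tau)Q_{++}\right],\label{eq:dphi}\\
\Delta_n&=-3y^2+\tfrac34y^4Q_{+-}.
\end{align}
\end{subequations}

\subsection{Multipole moments}

Let $I_{\ell m}$ and $J_{\ell m}$ be the components of the mass and current moments under the linear map that sends $x^{\langle L\rangle}$ to $R_{\ell m}(\bm x)=r^\ell Y^*_{\ell m}(\uvec n)$. In an inertial frame, the modes at distance $d_L$ are~\cite{kidder08}
\begin{equation}
h_{\ell m}=\frac{\nu N_\ell}{d_L}\frac{d^\ell K_{\ell m}}{dt^\ell},\qquad
\nu K_{\ell m}=I_{\ell m}+\frac{2i\ell}{\ell+1}J_{\ell m},\qquad
N_\ell=\frac{8\pi}{(2\ell+1)!!}\sqrt{\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)}},\label{eq:modes}
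\end{equation}
up to tails and other nonlinear interactions. Relative to the Newtonian mass moment of the same rank, these interactions cost a factor $y^3$, and an in-plane spin costs at least a further $y^2$. They will therefore not contribute.

At leading order in each spin sector, the moments are~\cite{bbf,marsat}
\begin{subequations}
\begin{align}
I_L=\sum_a\bigg\{&\mu_ax_a^{\langle L\rangle}+\frac{2\ell}{\ell+1}\left[\ell\,x_a^{\langle L-1}(\dvec x_a\times\bm S_a)^{i_\ell\rangle}-(\ell-1)x_a^{\langle L-2}\dot x_a^{i_{\ell-1}}(\bm x_a\times\bm S_a)^{i_\ell\rangle}\right]\nonumber\\
&-\frac{\ell(\ell-1)q_a}{2\mu_a}x_a^{\langle L-2}S_a^{i_{\ell-1}}S_a^{i_\ell\rangle}\bigg\},\\
J_L=\sum_a\bigg\{&\mu_ax_a^{\langle L-1}(\bm x_a\times\dvec x_a)^{i_\ell\rangle}+\frac{\ell+1}{2}x_a^{\langle L-1}S_a^{i_\ell\rangle}\bigg\}.
\end{align}
\end{subequations}
The positions in the center-of-mass frame are $\bm x_1=\mu_2\bm x+\nu\dvec x\times\bm\Sigma$ and $\bm x_2=-\mu_1\bm x+\nu\dvec x\times\bm\Sigma$. Replacing one factor of $\bm x$ in $x^{\langle L\rangle}$ by a vector $\bm A$ amounts to applying $\bm A\cdot\nabla/\ell$ to $R_{\ell m}$. Hence
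\begin{equation}
K_{\ell m}=\left[\kappa_\ell+i\bm A_\ell\cdot\nabla+(\dvec x\times\bm B_\ell)\cdot\nabla-\frac{2}{\ell+1}\dot x^i(\bm x\times\bm A_{\ell+1})^j\partial_i\partial_j-\frac12\tilde Q^{ij}\partial_i\partial_j\right]R_{\ell m}+\ldots,\label{eq:K}
\end{equation}
where
\begin{subequations}
\begin{align}
\kappa_\ell&=\mu_2^{\ell-1}-(-\mu_1)^{\ell-1},&
\bm A_\ell&=\mu_2^{\ell-2}\bm s_1-(-\mu_1)^{\ell-2}\bm s_2,\\
\bm B_\ell&=\frac{2\ell}{\ell+1}\bm A_{\ell+1}+\nu\kappa_{\ell-1}\bm\Sigma,&
\tilde Q^{ij}&=q_1\mu_2^{\ell-3}s_1^is_1^j-q_2(-\mu_1)^{\ell-3}s_2^is_2^j .
\end{align}
\end{subequations}
The five terms in Eq.~\eqref{eq:K} have relative orders $1$, $y^2$, $y^3$, $y^3$ and $y^4$. The dots stand for the orbital current moment, of relative order $y$, and for PN corrections to each term.

Since $R_{\ell m}$ is a homogeneous polynomial of definite parity in $z$, we have near the mean plane
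\begin{equation}
R_{\ell m}=\mathsf Y_{\ell m}\times
\begin{cases}
x_+^{\,a}x_-^{\,b}+\ord{z^2}, & \ell+m\ \text{even},\quad a=\frac{\ell-m}{2},\quad b=\frac{\ell+m}{2},\\[3pt]
z\,x_+^{\,a}x_-^{\,b}+\ord{z^3}, & \ell+m\ \text{odd},\quad\ a=\frac{\ell-1-m}{2},\quad b=\frac{\ell-1+m}{2}.
\end{cases}\label{eq:R}
\end{equation}
The constant $\mathsf Y_{\ell m}$ is $Y_{\ell m}(\pi/2,0)$ in the first case and $-\partial_\theta Y_{\ell m}(\pi/2,0)$ in the second. We define $\mathsf Y_{\ell m}G_{\ell m}$ to be the part of $y^{2\ell}(1+\Delta_n)^\ell K_{\ell m}$ that depends on the in-plane spins. The factor $(1+\Delta_n)^\ell$ anticipates the $\ell$ time derivatives in Eq.~\eqref{eq:modes}. Then
\begin{equation}
G_{\ell m}=
\begin{cases}
y^2G^{\rm SO}_{\ell m}+y^4\left(G^{\rm SS}_{\ell m}+G^{\rm NLO}_{\ell m}\right)+\ord{y^5}, & \ell+m\ \text{even},\\[3pt]
y^3G^{\rm SO}_{\ell m}+y^4G^{\rm SS}_{\ell m}+\ord{y^5}, & \ell+m\ \text{odd}.
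\end{cases}\label{eq:G}
\end{equation}

Consider first $\ell+m$ even. The leading spin-orbit term comes from $i\bm A_\ell\cdot\nabla$. The spin-spin term comes from $\tilde Q$ and from the Newtonian moment, which is multiplied by $1+\ell(\Delta_r+\Delta_n)-im\Delta_\phi$. With Eqs.~\eqref{eq:planar}, we obtain
\begin{subequations}\label{eq:even}
\begin{align}
G^{\rm SO}_{\ell m}={}&\frac{i\tau^m}{\rho^{\ell-1}}\left(a\tau A_{\ell+}+b\tau^{-1}A_{\ell-}\right),\\
G^{\rm SS}_{\ell m}={}&\frac{\kappa_\ell\tau^m}{8\rho^\ell}\Big\{2\left[\ell(1+\rho)+im(3w-e\sin v)\right]Q_{+-}-2\ell\rho\re(\tau^2Q_{++})-im\im\left[(\tau^2+4e\tau)Q_{++}\right]\Big\}\nonumber\\
&-\frac{\tau^m}{2\rho^{\ell-2}}\left[a(a-1)\tau^2\tilde Q_{++}+2ab\,\tilde Q_{+-}+b(b-1)\tau^{-2}\tilde Q_{--}\right].\label{eq:evenSS}
\end{align}
\end{subequations}

For $\ell+m$ odd, only the terms of Eq.~\eqref{eq:K} containing one factor of $z$ or one derivative $\partial_z$ contribute. With $P=x_+^{\,a}x_-^{\,b}$, they add up to $\mathsf Y_{\ell m}$ times
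\begin{equation}
\left[\kappa_\ell z+(\dvec x\times\bm B_\ell)_z\right]P-\frac{2}{\ell+1}(\bm x\times\bm A_{\ell+1})_z\dot P-\tilde Q^{zi}\partial_iP .
\end{equation}
Equation~\eqref{eq:kepler} gives $\dot P=-iy^3\rho\,[m+e(b\tau^{-1}-a\tau)]P$. Inserting Eqs.~\eqref{eq:cross} and~\eqref{eq:z}, we obtain
\begin{subequations}\label{eq:odd}
\begin{align}
G^{\rm SO}_{\ell m}={}&\frac{\tau^m}{\rho^{\ell-1}}\bigg\{\re\left[(\tau+e)\left(\frac{\kappa_\ell}{2}\xi_+-B_{\ell+}\right)+\kappa_\ell\frac{iw\tau}{\rho}\sigma_+\right]+\frac{2i}{\ell+1}\left[m+e(b\tau^{-1}-a\tau)\right]\im(\tau A_{\ell+1,+})\bigg\},\\
G^{\rm SS}_{\ell m}={}&-\frac{\kappa_\ell\tau^m}{4\rho^\ell}\re\left[(3e+3\tau+e\tau^2+6iw\tau)Q_{z+}\right]-\frac{\tau^m}{\rho^{\ell-2}}\left(a\tau\tilde Q_{z+}+b\tau^{-1}\tilde Q_{z-}\right).
\end{align}
\end{subequations}
Equations~\eqref{eq:even} and~\eqref{eq:odd} hold for all $\ell\ge2$. For $\ell=2$, the terms in $\tilde Q$ are constant over an orbit and do not radiate at this order.

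The remaining term, $G^{\rm NLO}_{\ell m}$, is the next-to-leading spin-orbit part of the current moment. A mode of rank $\ell$ contributes to the strain at order $y^{\ell-2}G_{\ell m}$ relative to the Newtonian quadrupole. A 2PN waveform therefore requires $G^{\rm NLO}_{\ell m}$ only for $\ell=2$. In Appendix~\ref{app:J}, we show that
\begin{equation}
G^{\rm NLO}_{2m}=\frac{iF_m}{42\rho},\qquad F_{-2}=F_2^*,\label{eq:NLO}
\end{equation}
with
\begin{subequations}\label{eq:F}
\begin{align}
F_2={}&D_-\left[-70\,iw\tau+12e\tau^2+(43e^2-9)\tau+32e+10e^2\tau^{-1}\right]\nonumber\\
&+\Sigma_-\big\{(294+126\nu)\,iw\tau+(166+6\nu)e\tau^2+\left[677-15\nu+(85-87\nu)e^2\right]\tau\nonumber\\
&\qquad\quad+(270-138\nu)e+(10-30\nu)e^2\tau^{-1}\big\}\nonumber\\
&+D_+\left[13e\tau^4+29\tau^3+19e\tau^2+3e^2\tau\right]\nonumber\\
&+\Sigma_+\left[(6-25\nu)e\tau^4+(15-45\nu)\tau^3+(12-15\nu)e\tau^2+(3+5\nu)e^2\tau\right],\\
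F_0={}&\re\Big(D_+\left[462\,iw\tau+9e\tau^2+(27e^2-12)\tau+3e-3e^2\tau^{-1}\right]\nonumber\\
&\qquad+\Sigma_+\big\{(378-798\nu)\,iw\tau+(156+57\nu)e\tau^2+\left[660+92\nu+(69-11\nu)e^2\right]\tau\nonumber\\
&\qquad\qquad\quad+(234+75\nu)e+(51\nu-3)e^2\tau^{-1}\big\}\Big).
\end{align}
\end{subequations}

\subsection{Orbital harmonics}

The derivatives in Eq.~\eqref{eq:modes} are taken in an inertial frame, while $G_{\ell m}$ refers to a rotating frame and to precessing spins. We can account for all of these slow motions at once.

In Eqs.~\eqref{eq:wobble} and~\eqref{eq:dphi}, the coefficient of $w$ is the rate of change of the corresponding mean quantity per unit mean anomaly. For $\uvec L$ and the spins, this holds because $w$ arose only through $d(l+w)$. For the azimuth, the coefficient is the periastron advance $k$. Suppose that we freeze the frame and the mean spins at their values at some $l=l_0$. During the orbit around $l_0$, the motion in this inertial frame is then given by the same expressions, with $w$ replaced by $w+l-l_0$. Products of two such rotations first affect $G_{\ell m}$ at $\ord{y^5}$.

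Write $G_{\ell m}=G_0+wG_1$, with $G_0$ and $G_1$ free of $w$. In the frozen frame, the $\ell$th derivative at $l_0$ is
\begin{equation}
\partial_l^\ell G_{\ell m}+\ell\,\partial_l^{\ell-1}G_1 .
\end{equation}
Since $l_0$ is arbitrary, this holds along the whole orbit. Its average vanishes because $\ell\ge2$. Its coefficient of $e^{-ijl}$, for $j\neq0$, is $(-ij)^\ell$ times that of $G_{\ell m}+(i\ell/j)G_1$. We arrive at our main result,
\begin{equation}
h^\perp_{\ell m}=\frac{\nu N_\ell\mathsf Y_{\ell m}}{d_L}\sum_{j\neq0}\left(-ij\eta^3y\right)^\ell G_{\ell m,j}\,e^{-ijl}.\label{eq:main}
\end{equation}
To obtain $G_{\ell m,j}$, one writes out the real and imaginary parts in Eqs.~\eqref{eq:even}--\eqref{eq:F}, using $\tau^*=\tau^{-1}$ and $ie\sin v=e(\tau^{-1}-\tau)/2$, and substitutes
\begin{equation}
\frac{\tau^k}{\rho^p}\to X^{p,k}_j,\qquad
\frac{iw\tau^k}{\rho^p}\to W^{p,k}_j-\frac{\ell}{j}X^{p,k}_j .\label{eq:rule}
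\end{equation}
Here $k$ and $p$ are integers, and $X^{p,k}_j$ and $W^{p,k}_j$ are the coefficients of $e^{-ijl}$ in the respective left-hand sides. They are real functions of $e$ alone, and they are given in terms of Bessel functions in Appendix~\ref{app:B}. The modes with $\ell\le4$ give $h^\perp$ completely through 2PN order.

As an example, $X^{1,1}_j=[J_j'(je)+\eta J_j(je)/e]/(j\eta^2)$, and the 1PN term of the dominant mode is
\begin{equation}
h^\perp_{22}=4i\sqrt{\frac\pi5}\,\frac{\nu y^4\eta^4}{d_L}\,\Sigma_-\sum_{j\ne0}j\left[J_j'(je)+\frac\eta eJ_j(je)\right]e^{-ijl}.
\end{equation}
The terms linear in the in-plane spins obey Eq.~\eqref{eq:sym} with the opposite sign. The terms quadratic in them obey Eq.~\eqref{eq:sym}, but those containing $Q_{\pm\pm}$ depend on the angle between the spins and the periastron line, and have no aligned-spin counterpart.

\subsection{Complete waveform}

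Let $(\uvec e_1,\uvec e_2,\uvec L)$ be a triad that follows $\uvec L$ without rotating about it, so that $\uvec p+i\uvec q=e^{-i\delta\lambda}(\uvec e_1+i\uvec e_2)$. In this triad, each mode acquires a factor $e^{-im\delta\lambda}$. We also refer the spin components to it, which gives
\begin{equation}
G_{\ell m,j}=\sum_{c=-2}^{2}e^{-ic\,\delta\lambda}\,G^{(c)}_{\ell m,j},
\end{equation}
where $c$ is the number of $+$ indices minus the number of $-$ indices in a term. The $G^{(c)}_{\ell m,j}$ vary only through spin precession and radiation reaction.

We denote by $\mathcal Y_{\ell m}(t)$ the product of the antenna pattern $F_++iF_\times$ and the harmonic ${}_{-2}Y_{\ell m}$ of the line of sight, rotated to this triad as in Ref.~\cite{pyefpe}. The detector response is then
\begin{subequations}
\begin{align}
h^\perp(t)&=\sum_{j\ge1}\sum_{m'}\mathcal A_{jm'}(t)\,e^{-i\Phi_{jm'}}+\text{c.c.},\qquad \Phi_{jm'}=j\lambda+(m'-j)\delta\lambda,\\
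\mathcal A_{jm'}&=\tfrac12\left(\mathcal B_{jm'}+\mathcal B^*_{-j,-m'}\right),\qquad
\mathcal B_{jm'}=\frac{\nu}{d_L}\sum_{\ell}\sum_{m+c=m'}N_\ell\mathsf Y_{\ell m}\left(-ij\eta^3y\right)^\ell\mathcal Y_{\ell m}G^{(c)}_{\ell m,j}.
\end{align}
\end{subequations}
The carrier phases have the form used in Ref.~\cite{klein18}, and the SUA transformation applies under the same conditions, $\dot\Phi_{jm'}>0$ and $\ddot\Phi_{jm'}>0$. It yields
\begin{equation}
\tilde h^\perp(f)=\sqrt{2\pi}\sum_{j\ge1}\sum_{m'}T_{jm'}\,e^{i[2\pi ft_{jm'}-\Phi_{jm'}(t_{jm'})-\pi/4]}\sum_{k=-k_{\max}}^{k_{\max}}a_{k,k_{\max}}\,\mathcal A_{jm'}(t_{jm'}+kT_{jm'}),\label{eq:FD}
\end{equation}
with $\dot\Phi_{jm'}(t_{jm'})=2\pi f$ and $T_{jm'}=\ddot\Phi_{jm'}(t_{jm'})^{-1/2}$. The constants $a_{k,k_{\max}}$ solve Eq.~(19) of Ref.~\cite{pyefpehm}. The complete waveform is the sum of Eq.~\eqref{eq:FD} and the usual transform of $h^\parallel$.

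\section{Comparisons}\label{sec:comp}

\subsection{Circular orbits}

At $e=0$, we have $X^{p,k}_j=\delta_{jk}$ and $W^{p,k}_j=0$. We divide each mode by $-8\sqrt{\pi/5}\,\nu y^2\tau^m/d_L$ and call the result $\hat h_{\ell m}$. Radial and azimuthal components are given by $\tau^{\pm1}A_\pm=A_r\pm iA_\phi$. The terms of Eq.~\eqref{eq:main} that are linear in the spins become
\begin{subequations}
\begin{align}
\hat h^\perp_{22}&=-\frac{y^2}{2}(\Sigma_\phi+i\Sigma_r)+\frac{y^4}{84}\left[196iD_r-65D_\phi+(1-3\nu)(112i\Sigma_r-23\Sigma_\phi)\right],\\
\hat h^\perp_{21}&=y^3\left[\sigma_r+i\sigma_\phi+\tfrac16(\xi_r+i\xi_\phi)\right],\\
\hat h^\perp_{20}&=\frac{iy^2}{\sqrt6}\Sigma_r+\frac{i\sqrt6}{63}y^4\left[117D_r+(12-211\nu)\Sigma_r\right].
\end{align}
\end{subequations}
The circular modes in the literature refer to the instantaneous direction of $\bm x\times\dvec x$. By Eq.~\eqref{eq:L}, this direction is $\uvec L+\bm t$, with $t_r=-y^3\xi_r/2$ and $t_\phi=y^3(2S_\phi+\xi_\phi)$. Such a tilt adds to $\hat h_{\ell m}$ the quantity
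\begin{equation}
\tfrac12\sqrt{(\ell+m)(\ell-m+1)}\,(t_r-it_\phi)\hat h_{\ell,m-1}-\tfrac12\sqrt{(\ell-m)(\ell+m+1)}\,(t_r+it_\phi)\hat h_{\ell,m+1}.\label{eq:tilt}
\end{equation}
Using the leading values $\hat h_{22}=1$ and $\hat h_{2,\pm1}=\pm i\delta y/3$, we find in the instantaneous frame
\begin{subequations}
\begin{align}
\hat h^\perp_{22}&=-\frac{y^2}{2}(\Sigma_\phi+i\Sigma_r)+\frac{y^4}{84}\left[182iD_r+19D_\phi+i(98-280\nu)\Sigma_r+(5-43\nu)\Sigma_\phi\right],\\
\hat h^\perp_{21}&=\frac{y^3}{6}\left[25S_r+4iS_\phi+\delta\,(13\Sigma_r+4i\Sigma_\phi)\right],\\
\hat h^\perp_{20}&=\frac{iy^2}{\sqrt6}\Sigma_r+\frac{i\sqrt6}{126}y^4\left[255D_r+(45-506\nu)\Sigma_r\right].
\end{align}
\end{subequations}
These are the antisymmetric spin-orbit modes of Boyle \emph{et al.}~\cite{boyle}. The agreement also tests the coefficients of $w$ in Eq.~\eqref{eq:F}, because the term $-\ell X/j$ in Eq.~\eqref{eq:rule} survives at $e=0$.

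\subsection{Angular momentum flux}

We next test Eq.~\eqref{eq:evenSS} at finite eccentricity. The terms in $Q_{\pm\pm}$ give $K\equiv K_{22}/\mathsf Y_{22}=x_-^2-g/(8\rho^2)$, with
\begin{equation}
g=(5e\tau^3+3\tau^4+e\tau^5)Q_{++}+(1+e\tau^{-1}-3e\tau)Q_{--}.
\end{equation}
The quadrupolar flux of angular momentum along $\uvec L$ is $\mathcal G=(\nu^2/5)\im\langle\ddot K\dddot K{}^*\rangle$. At Newtonian order, $\dddot K{}^*=-iy^5\rho^2(5e\tau^{-1}+8\tau^{-2}+3e\tau^{-3})$. Let $c_k$ be the coefficient of $\tau^k$ in $\rho^2\partial_v[\rho^2\partial_v(g/\rho^2)]$. Then
\begin{equation}
c_1=-\tfrac{75}{4}e^3Q_{++}+\left(4e-\tfrac{21}{4}e^3\right)Q_{--},\quad
c_2=-e^2(73Q_{++}+3Q_{--}),\quad
c_3=-\left(102e+\tfrac{85}{4}e^3\right)Q_{++}-\tfrac34e^3Q_{--}.
\end{equation}
The two cross terms in $\mathcal G$ are equal after an integration by parts, and $\rho^2dl=\eta^3dv$. The correction to the flux is therefore
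\begin{equation}
\delta\mathcal G=\frac{\nu^2\eta^3y^{11}}{20}\re(5ec_1+8c_2+3ec_3)=-\nu^2\eta^3y^{11}\left(\frac{447}{10}e^2+\frac{93}{10}e^4\right)\re Q_{++}.
\end{equation}
Its contribution to $\dot y$ is $y^2\delta\mathcal G/\nu$. This reproduces, to all orders in $e$, the terms of $dy/dt$ that depend on the periastron direction in Appendix A of Ref.~\cite{klein18}.

\subsection{Twisted-up waveforms}

Finally, we determine how much accuracy is lost by imposing Eq.~\eqref{eq:sym}. We use the norm $\|h\|^2=\langle\sum_{\ell m}|h_{\ell m}|^2\rangle$, which corresponds to white noise and to an average over the sky and over one orbit. The associated match is denoted by $\mathcal M$. Let $h_T$ be any waveform that satisfies Eq.~\eqref{eq:sym} at each instant, in a frame whose axis makes an angle $\vartheta(t)$ with $\uvec L$. We require only that $\vartheta$ stay below a small constant depending on $e$. The amplitudes and phases of $h_T$ are otherwise arbitrary.

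At each instant, the distance from $h$ to $h_T$ is at least the size of the antisymmetric part of $h$ in the frame of $h_T$. The $\ell=2$ modes contribute to the norm in proportion to $\ddot I_{ij}\ddot I_{ij}+\frac{16}{9}\ddot J_{ij}\ddot J_{ij}$, and at leading order
\begin{equation}
\ddot I_{ij}=2\nu\left(\dot x^{\langle i}\dot x^{j\rangle}-\frac{n^{\langle i}n^{j\rangle}}{r}\right),\qquad
\ddot J^\perp_{ij}=\frac{3\nu}{2r^2}\,n^{\langle i}\Sigma_\perp^{j\rangle},
\end{equation}
where $\bm\Sigma_\perp$ is the in-plane part of $\bm\Sigma$. For $\vartheta=0$, the antisymmetric part is given by $\ddot J^\perp_{ij}$, which has even $m$ and relative size $y^2$, up to terms of $\ord{y^3}$.

A tilt cannot reduce it at leading order. Indeed, a tilt changes the antisymmetric modes with even $m$ by $\ord{y\vartheta}$ only. It also creates antisymmetric modes with $m=\pm1$, obtained by applying the in-plane matrix $\ddot I_{ab}-\ddot I_{zz}\delta_{ab}$ to the tilt vector. The determinant of this matrix is $-4\nu^2/(y^2r^3)$, which never vanishes, so these modes have relative size at least $C\vartheta-\ord{y^3}$ for some $C>0$. If $\vartheta$ exceeds a large enough multiple of $y^2$, they alone are larger than the untilted antisymmetric part. Otherwise, the modes with even $m$ are unchanged up to $\ord{y^3}$.

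It remains to evaluate two Keplerian averages. With $\psi$ the angle between $\bm\Sigma_\perp$ and $\uvec p$, they are
\begin{subequations}
\begin{align}
\langle\ddot I_{ij}\ddot I_{ij}\rangle&=4\nu^2\left\langle\frac23\left(\frac1r-y^2\eta^2\right)^2+\frac{2}{y^2r^3}\right\rangle=\frac83\nu^2y^4\eta^3(4-\eta),\\
\frac{16}{9}\langle\ddot J^\perp_{ij}\ddot J^\perp_{ij}\rangle&=\nu^2\Sigma_\perp^2\left\langle\frac{7+\cos(2v-2\psi)}{3r^4}\right\rangle=\frac{\nu^2y^8\eta^3\Sigma_\perp^2}{12}\left(28+14e^2+e^2\cos2\psi\right).
\end{align}
\end{subequations}
Real multiples of $h_T$ belong to the same class, so $1-\mathcal M^2$ is bounded below by the ratio of these averages at leading order. Since $1-\mathcal M\ge(1-\mathcal M^2)/2$, we obtain
\begin{equation}
1-\mathcal M\ \ge\ \frac{28+14e^2+e^2\cos2\psi}{64\left(4-\sqrt{1-e^2}\right)}\,\Sigma_\perp^2\,y^4+\ord{y^5}.\label{eq:floor}
\end{equation}
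The symmetric part of $h$ in the mean frame attains this bound at leading order.

For $\Sigma_\perp=1$, $y^2=0.1$ and $e=0.5$, the leading term is about $1.6\times10^{-3}$. By the criterion of Refs.~\cite{chatziioannou,klein18} with ten parameters, an error of this size matters above a signal-to-noise ratio of about $54$. No improvement or calibration of the aligned-spin modes can remove it. When Eq.~\eqref{eq:main} is included, the omitted in-plane terms have relative size $\ord{y^5}$, and their contribution to $1-\mathcal M$ is $\ord{y^{10}}$.

\section{Conclusion}\label{sec:conc}

We have derived the Fourier amplitudes generated by in-plane spins in a precessing binary of any eccentricity $e<1$. They are complete through 2PN order, and their leading spin-orbit and spin-spin parts are given for all multipoles. Added to aligned-spin amplitudes of the same order, they give a Fourier domain waveform with 2PN amplitudes for arbitrary spin directions. The amplitudes used in Ref.~\cite{klein18} and in its successors~\cite{arredondo,pyefpe,pyefpehm} are missing terms already at 1PN order, and are subject to the bound in Eq.~\eqref{eq:floor}.

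Our error estimates concern the amplitudes at given values of the orbital elements and spins. The errors of the secular evolution and of the SUA transformation are unchanged, and the memory, merger and ringdown are not included. The mean frame follows the averaged $\bm L$ of Eq.~\eqref{eq:L}. A model whose axis differs from it at $\ord{y^3}$ should rotate the modes accordingly, as in Eq.~\eqref{eq:tilt}. All of our comparisons are analytical, and the effect of the new terms on parameter estimation remains to be measured numerically.

\appendix

\section{Current quadrupole}\label{app:J}

Through next-to-leading spin-orbit order, the current quadrupole is~\cite{bbf,bohe}
\begin{align}
\frac{J_{ij}}{\nu}={}&-\delta\,x^{\langle i}(\bm x\times\dvec x)^{j\rangle}-\frac32x^{\langle i}\Sigma^{j\rangle}+\dvec x^2x^{\langle i}a_1^{j\rangle}+\frac1rx^{\langle i}a_2^{j\rangle}+(\bm a_3\cdot\dvec x)\,x^{\langle i}\dot x^{j\rangle}\nonumber\\
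&+r\dot r\,\dot x^{\langle i}a_4^{j\rangle}+(\bm a_5\cdot\bm x)\,\dot x^{\langle i}\dot x^{j\rangle}+\frac{\bm a_6\cdot\bm x}{r^3}x^{\langle i}x^{j\rangle},\label{eq:Jij}
\end{align}
where we omit the nonspinning PN corrections, which do not affect $G_{2m}$ at this order, and
\begin{align}
28\bm a_1&=-8\bm D-(29-143\nu)\bm\Sigma,& 28\bm a_2&=40\bm D+(61-71\nu)\bm\Sigma,\nonumber\\
28\bm a_3&=33\bm D+(33-155\nu)\bm\Sigma,& 28\bm a_4&=12\bm D+(12-64\nu)\bm\Sigma,\nonumber\\
28\bm a_5&=-22\bm D-(22-94\nu)\bm\Sigma,& 28\bm a_6&=-58\bm D-(16-62\nu)\bm\Sigma.
\end{align}
After division by $\mathsf Y_{2m}$, a product $A^{\langle i}B^{j\rangle}$ is mapped to $A_-B_-$ for $m=2$, and to $\re(A_-B_+)-2A_zB_z$ for $m=0$. There are three kinds of contributions to $G^{\rm NLO}_{2m}$.

The first term of Eq.~\eqref{eq:Jij} contributes through the motion out of the plane. For $m=0$, it equals $3\delta z/y$, because $\bm x\cdot(\bm x\times\dvec x)=0$. For $m=2$, it equals $-\delta y^2x_-\mathcal L$, where $(\bm x\times\dvec x)_-=y^2\mathcal L$. Equations~\eqref{eq:L} and~\eqref{eq:wobble} give
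\begin{equation}
\mathcal L=iw\sigma_-+\frac\rho2\left[(2S+\xi)_--\tau^2(2S+\xi)_+\right]-\frac14\left[(\tau+e)^2\xi_++(2\rho-\eta^2)\xi_-\right].
\end{equation}

The second term contributes through the 1PN orbit and the spin oscillations. The orbit enters through the coefficient of $y^2$ in $\Delta_r-i\Delta_\phi+2\Delta_n$, which is
\begin{equation}
\Lambda=-4+\left(1-\tfrac76\nu\right)\eta^2-\left(4-\tfrac32\nu\right)\rho-(1-\nu)\,ie\sin v-3iw .
\end{equation}
The spin oscillations add $\pm iy^2w\Pi_\pm$ to $\Sigma_\pm$, with $\bm\Pi=\varpi_2\bm s_2-\varpi_1\bm s_1=[3\bm D+(3-5\nu)\bm\Sigma]/2$.

The remaining terms are evaluated on the Keplerian orbit, where $\dvec x^2=y^2(2\rho-\eta^2)$ and $r\dot r=e\sin v/(y\rho)$.

Since $\nu K_{2m}$ contains $(4i/3)J_{2m}$, the sum of these contributions has the form~\eqref{eq:NLO}, with
\begin{subequations}
\begin{align}
\frac{F_2}{56}={}&-\frac32\tau\left(\Lambda\Sigma_--iw\Pi_-\right)-\delta\tau\mathcal L+\tau\left[(2\rho-\eta^2)a_{1-}+\rho a_{2-}\right]+\frac\tau2\left[(2\rho-\eta^2)a_{3-}-(\tau+e)^2a_{3+}\right]\nonumber\\
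&-ie\sin v\,(\tau+e)a_{4-}-(\tau+e)^2\re(\tau a_{5+})+\rho\tau^2\re(\tau a_{6+}),\\
\frac{F_0}{56}={}&\re\Big\{-\frac32\tau\left(\Lambda\Sigma_++iw\Pi_+\right)+3\delta\left[\frac\rho2(\tau+e)\xi_++iw\tau\sigma_+\right]\nonumber\\
&\qquad+\tau\left[(2\rho-\eta^2)(a_1+a_5)_++\rho(a_2+a_6)_+\right]-ie\sin v\,(\tau+e)(a_3+a_4)_+\Big\}.
\end{align}
\end{subequations}
We now substitute $\rho=1+e(\tau+\tau^{-1})/2$, $ie\sin v=e(\tau^{-1}-\tau)/2$, $\delta\bm\xi=\bm D+(1-4\nu)\bm\Sigma$ and $2\delta\bm\sigma=7\bm D+3(1-4\nu)\bm\Sigma$. Collecting powers of $\tau$ gives Eq.~\eqref{eq:F}.

\section{Fourier coefficients}\label{app:B}

The $X^{p,k}_j$ are rescaled Hansen coefficients, and we compute them by the classical method. With $Z=e^{iu}$ and $\beta=e/(1+\eta)<1$, we have
\begin{equation}
\frac{\eta^2}{\rho}=\frac{dl}{du}=\frac{(1-\beta Z)(1-\beta/Z)}{1+\beta^2},\qquad
\tau=\frac{1-\beta Z}{Z(1-\beta/Z)},\qquad
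\frac1{2\pi}\int_0^{2\pi}Z^se^{ijl}\,du=J_{j+s}(je).
\end{equation}
The binomial theorem then gives
\begin{align}
X^{p,k}_j(s)&\equiv\frac1{2\pi}\int_0^{2\pi}\frac{Z^s\tau^k}{\rho^p}e^{ijl}\,dl\nonumber\\
&=\frac{1}{\eta^{2p}(1+\beta^2)^{p+1}}\sum_{a,b\ge0}\binom{p+1+k}{a}\binom{p+1-k}{b}(-\beta)^{a+b}J_{j-k+s+a-b}(je),
\end{align}
and $X^{p,k}_j=X^{p,k}_j(0)$. The sum is finite when $|k|\le p+1$, which covers every term of $G^{\rm SO}_{\ell m}$. In the other cases, the binomial coefficients grow only polynomially and the Bessel functions are bounded by one. The sum thus converges for every $e<1$, uniformly in $j$.

Next, we write $w=(v-u)+e\sin u+e\sin v$. The expression for $\tau$ implies $i(v-u)=\sum_{s\ge1}\beta^s(Z^s-Z^{-s})/s$, and hence
\begin{equation}
W^{p,k}_j=\frac e2\left(X^{p,k-1}_j-X^{p,k+1}_j\right)+\sum_{s\ge1}\left(\frac{\beta^s}{s}+\frac e2\delta_{s1}\right)\left[X^{p,k}_j(s)-X^{p,k}_j(-s)\right].
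\end{equation}
For $p\ge0$, the defining integral shows that $|X^{p,k}_j(s)|\le(1-e)^{-p}$. Stopping the sum at $s=N\ge1$ therefore causes an error of at most
\begin{equation}
\frac{2\beta^{N+1}}{(N+1)(1-\beta)(1-e)^p}
\end{equation}
for every harmonic $j$. Finally, $\tau$, $1/\rho$ and $w$ are periodic and real analytic in $l$ when $e<1$, so the series~\eqref{eq:main} converges exponentially in $|j|$.

\end{document}
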